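\documentclass[12pt,a4paper]{amsart}

\usepackage[left=2.5cm, top=3cm, bottom=3cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Km}{\mathbb{K}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rota--Baxter construction of pre-Frobenius manifolds]
{A short proof of the Rota--Baxter construction of pre-Frobenius manifolds}
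\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Szablikowski's theorem on the construction of
pre-Frobenius manifolds from Rota--Baxter operators. The hypotheses on the
operator are turned into three inclusions in a quadratic extension of the
algebra. The curvature of the deformed connection is then computed in a few
lines, for all values of the parameter at once. Its three coefficients give the
flatness of the metric, the potentiality of the multiplication and its
associativity.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

A Frobenius manifold \cite{Dub} carries a flat metric and a multiplication of
tangent vectors whose covariant derivative is totally symmetric. This last
property, potentiality, is often the most laborious one to verify.
Szablikowski \cite{Sz} found an algebraic source of such structures, modelled on
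classical $r$-matrices \cite{Sem}. One takes a commutative algebra $\A$ with a
trace, a derivation $a\mapsto a'$ and an operator $\ell$ obeying the Rota--Baxter
identity \cite{Bax,Rot}, and at a point $\la$ of a submanifold of $\A$ one sets
\begin{equation*}
\alpha\circ\beta=\ell(\la'\alpha)\beta+\alpha\,\ell(\la'\beta),\qquad
\eta^*(\alpha,\beta)=\tr(\alpha\circ\beta).
\end{equation*}
The main result of that paper, \cite[Theorem~5.4]{Sz}, assumes that $\ell$ is
compatible with the derivation. It identifies the Levi-Civita connection $\nabla$
of $\eta^*$ and states that $\nabla$ is flat, the counity is closed and the
multiplication is potential. The aim of this article is a short proof of that
theorem in its full generality.

The idea is to adjoin to $\A$ a square root of the Rota--Baxter weight. In the
larger algebra the graphs of $\ell$ and $-\ell^*$ are mutually orthogonal
subspaces $\B_+$ and $\B_-$, and the hypotheses become
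\begin{equation*}
\B_+\B_+\subset\B_+,\qquad \B_+\B_-\subset\B_-,\qquad \pr\B_-\subset\B_+ .
\end{equation*}
The Christoffel symbols are then the trace of a single product, which is visibly
symmetric. Moreover, once the derivatives are twisted by $e^{z\la}$, the
connection $\nabla+z\,\circ$ has the same form as $\nabla$. Potentiality thus
comes out of the same computation as flatness.

The proof in \cite{Sz} first derives two auxiliary operator identities. It obtains
the connection and its flatness from a separate theorem on linear metrics, in
which two computations are left to the reader. It then establishes potentiality
by expanding $\nabla\circ$ into twenty-two terms and regrouping their
antisymmetrization. None of these steps is needed below. The auxiliary identities
are studied further in \cite{Sz2}, which refers to \cite{Sz} for their proof.
Particular infinite-dimensional Frobenius manifolds of a similar kind are treated
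by methods specific to them in \cite{CDM,CM,MWZ}. We know of no other proof of the
general theorem.

The tools we combine are classical. The description of a Rota--Baxter operator or
an $r$-matrix by a subalgebra of a double goes back to Atkinson \cite{Atk} and
Semenov-Tian-Shansky \cite{Sem}; for the graph formulation see
\cite[Lemma~2.7]{Uch} and \cite[Section~2]{Das}. The product $ab'$, which appears
in our formula for $\nabla$, and its relation to flat metrics linear in the
coordinates come from \cite{GD,BN}. Encoding the axioms in the flatness of
$\nabla+z\,\circ$ is Dubrovin's idea \cite{Dub}, and the twist by $e^{z\la}$ is
borrowed from the Gauss--Manin connection of singularity theory \cite{Sai,Her}.
Our contribution is the observation that these tools work together in the
abstract setting of \cite{Sz}. No result of these papers is used in the proof.

Section~\ref{set} fixes the setting. In Section~\ref{dbl} we introduce the double,
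and in Section~\ref{lc} we identify the Levi-Civita connection. In
Section~\ref{fm} we show that the deformed connection is flat and deduce the main
Theorem~\ref{main}.

\section{Setting of the construction}\label{set}

\subsection{Algebraic data}

Let $\A$ be a commutative associative unital algebra over $\Km=\mathbb{R}$ or
$\Cm$. Let $\tr:\A\to\Km$ be a linear form for which the pairing
$\dual{a,b}:=\tr(ab)$ is nondegenerate, and let $\pr:a\mapsto a'$ be a derivation
with $\tr a'=0$. We fix a linear map $\ell:\A\to\A$ with adjoint $\ell^*$ and a
constant $\kappa\in\Km$ such that, for all $a,b\in\A$,
\begin{gather}
\ell\bigl(\ell(a)b+a\,\ell(b)\bigr)=\ell(a)\ell(b)+\kappa\,ab,\label{RB}\\
\ell(a')+\ell^*(a)'=0.\label{comp}
\end{gather}

\subsection{Underlying manifold}

Let $\A_M\subset\A$ be a submanifold, with variable point $\la$ and tangent spaces
$T_\la\subset\A$. The cotangent spaces are $\A/T_\la^\perp$, so that vector fields
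and $1$-forms are both represented by maps $\A_M\to\A$. All maps are smooth, and
the operations above are understood to preserve smoothness. The directional
derivative $\D_X$ along a vector field $X$ obeys the Leibniz rule, commutes with
$\tr$, and satisfies
\begin{equation*}
\D_X\la=X,\qquad [X,Y]=\D_XY-\D_YX,\qquad [\D_X,\D_Y]=\D_{[X,Y]}.
\end{equation*}
As in \cite{Sz}, the operators $\pr$ and $\ell$ are assumed to be
\emph{invariant}, meaning that they commute with every $\D_X$. Differentiating
$\dual{\ell^*(\alpha),\beta}=\dual{\alpha,\ell(\beta)}$ shows that $\ell^*$ is
invariant too.

\subsection{Metric and multiplication}

For $\alpha,\beta\in\A$ and $\la\in\A_M$ put
\begin{equation}\label{def}
\begin{gathered}
\alpha\circ\beta:=\ell(\la'\alpha)\beta+\alpha\,\ell(\la'\beta),\qquad
\alpha^\sharp:=\ell(\la'\alpha)+\la'\ell^*(\alpha),\\
\eta^*(\alpha,\beta):=\tr(\alpha\circ\beta)=\dual{\beta,\alpha^\sharp}.
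\end{gathered}
\end{equation}
The standing requirement of \cite{Sz} is that $\eta^*$ be a nondegenerate metric
on $\A_M$. That is, $\sharp$ takes values in $T_\la$ and has kernel $T_\la^\perp$.
Covariant derivatives are taken along the vector fields $\alpha^\sharp$, as in
\cite{Sz}; in finite dimension every vector field is locally of this form.

Throughout, $\alpha,\beta,\gamma$ denote arbitrary maps $\A_M\to\A$, and
\begin{equation*}
X:=\alpha^\sharp,\qquad Y:=\beta^\sharp .
\end{equation*}

\section{Construction of the double}\label{dbl}

\subsection{Two graphs}

Let $\B:=\A\oplus\theta\A$ be the commutative algebra obtained by adjoining to $\A$
an element $\theta$ with $\theta^2=\kappa$. Extend $\pr$ and $\D_X$ by
$\theta'=\D_X\theta=0$, and put
\begin{equation*}
\pi(a+\theta b):=b,\qquad \Tr:=\tr\pi .
\end{equation*}
The map $\pi$ is $\A$-linear and commutes with $\pr$ and $\D_X$. In particular
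$\Tr w'=0$ for $w\in\B$. For $a\in\A$ define
\begin{equation*}
a_+:=\theta a+\ell(a),\qquad a_-:=\theta a-\ell^*(a),
\end{equation*}
and let $\B_\pm:=\{a_\pm\mid a\in\A\}$. We write $a_-'$ for $(a_-)'$. By invariance,
$\D_X$ preserves maps with values in $\B_\pm$. An element of either graph is
recovered from its projection:
\begin{equation}\label{rec}
w\in\B_\pm\quad\Longrightarrow\quad w=(\pi w)_\pm .
\end{equation}
Directly from the definitions,
\begin{gather}
\pi(a_-b_+)=a\,\ell(b)-\ell^*(a)b,\label{pi}\\
\alpha^\sharp=(\la'\alpha)_+-\la'\alpha_- .\label{sharp}
\end{gather}

\begin{lemma}\label{lem}
The space $\B_-$ is the orthogonal complement of $\B_+$ with respect to $\Tr$, and
\begin{equation*}
\B_+\B_+\subset\B_+,\qquad \B_+\B_-\subset\B_-,\qquad a_-'=(a')_+\in\B_+ .
\end{equation*}
\end{lemma}

\begin{proof}
The number $\Tr\bigl((\theta a+c)b_+\bigr)=\dual{\ell^*(a)+c,b}$ vanishes for all
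$b$ exactly when $c=-\ell^*(a)$. Next,
\begin{equation*}
a_+b_+=\theta\bigl(\ell(a)b+a\,\ell(b)\bigr)+\ell(a)\ell(b)+\kappa\,ab
\end{equation*}
lies in $\B_+$ by \eqref{RB}. Hence $\Tr(a_+b_-c_+)=0$ for all $c$, that is
$a_+b_-\in\B_-$. The last assertion is \eqref{comp}.
\end{proof}

The identities \eqref{RB} and \eqref{comp} will not be used again.

\subsection{Special case}

For orientation, take $\A=\Cm(\!(p^{-1})\!)$ with $\pr=\pr_p$, the coefficient of
$p^{-1}$ as trace, and $\ell(a)=[a]_{\geqslant0}-\frac12a$. Then $\kappa=\frac14$
and $\ell^*=-\ell$. Sending $\theta$ to $(\frac12,-\frac12)$ identifies $\B$ with
$\A\times\A$, and $a_\pm=([a]_{\geqslant0},-[a]_{<0})$. The two components of
\eqref{sharp} are the familiar expressions
\begin{equation*}
\alpha^\sharp=[\la'\alpha]_{\geqslant0}-\la'[\alpha]_{\geqslant0}
=\la'[\alpha]_{<0}-[\la'\alpha]_{<0}.
\end{equation*}

\section{Levi-Civita connection}\label{lc}

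Define
\begin{equation}\label{nabla}
\nabla_\alpha\gamma:=\D_X\gamma+\alpha\,\ell(\gamma')-\ell^*(\alpha)\gamma'
=\D_X\gamma+\pi(\alpha_-\gamma_-'),
\end{equation}
where the second form follows from \eqref{pi} and $\gamma_-'=(\gamma')_+$. Since
$\alpha_-\gamma_-'\in\B_-$, the rule \eqref{rec} gives
\begin{equation}\label{minus}
(\nabla_\alpha\gamma)_-=\D_X\gamma_-+\alpha_-\gamma_-' .
\end{equation}

\begin{proposition}\label{plc}
The formula \eqref{nabla} is well defined on $1$-forms and gives the Levi-Civita
connection of $\eta^*$. In particular,
\begin{equation}\label{tau}
[X,Y]=\tau^\sharp,\qquad\text{where}\quad
\tau:=\nabla_\alpha\beta-\nabla_\beta\alpha .
\end{equation}
\end{proposition}

\begin{proof}
The product $\beta_-\gamma_-'$ lies in $\B_-$, so it is orthogonal to
$(\la'\alpha)_+$. By \eqref{sharp},
\begin{equation*}
S(\alpha,\beta,\gamma):=\Tr(\alpha^\sharp\beta_-\gamma_-')
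=-\Tr(\la'\alpha_-\beta_-\gamma_-').
\end{equation*}
Thus $S$ is symmetric in $\alpha,\beta$, and so it depends on them only through
$X$ and $Y$. Pairing \eqref{nabla} with $Y$ we get
\begin{equation}\label{a}
\eta^*(\nabla_\alpha\gamma,\beta)=\dual{\D_X\gamma,Y}+S(\alpha,\beta,\gamma).
\end{equation}
By \eqref{def}, $\D_XY=(\D_X\beta)^\sharp+\ell(X'\beta)+X'\ell^*(\beta)$. Pair this
with $\gamma$ and integrate by parts:
\begin{equation*}
\dual{\gamma,\D_XY}-\eta^*(\D_X\beta,\gamma)=-\Tr(X'\beta_-\gamma_-)
=S(\alpha,\gamma,\beta)+S(\alpha,\beta,\gamma).
\end{equation*}
Together with \eqref{a}, written with $\beta$ and $\gamma$ interchanged, this gives
\begin{equation}\label{b}
\eta^*(\nabla_\alpha\beta,\gamma)=\dual{\gamma,\D_XY}-S(\alpha,\beta,\gamma).
\end{equation}
By \eqref{b}, $(\nabla_\alpha\beta)^\sharp$ depends only on $X$ and $Y$, so $\nabla$
is a well-defined connection. The sum of \eqref{a} and \eqref{b} says that $\nabla$
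preserves $\eta^*$. The antisymmetrization of \eqref{b} in $\alpha,\beta$ is
\eqref{tau}, which says that $\nabla$ has no torsion.
\end{proof}

\section{Pre-Frobenius structure}\label{fm}

\subsection{Deformed connection}

For $z\in\Km$ let $\nabla^z_\alpha\gamma:=\nabla_\alpha\gamma+z\,\alpha\circ\gamma$.
Up to the sign of $z$, this is Dubrovin's deformed connection on $1$-forms.

\begin{proposition}\label{pz}
For every $z$, and with $\tau$ as in \eqref{tau}, the following equality of
$\A$-valued maps holds:
\begin{equation}\label{flat}
\nabla^z_\alpha\nabla^z_\beta\gamma-\nabla^z_\beta\nabla^z_\alpha\gamma
=\nabla^z_\tau\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Introduce the operators $\pr^z:=\pr+z\la'$ and $\D^z_X:=\D_X+zX$. Formally these are
$\pr$ and $\D_X$ conjugated by $e^{z\la}$, but the exponential itself is not needed.
They commute with $\pi$, and since $\D_X\la'=X'$ and $[X,Y]=\D_XY-\D_YX$,
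\begin{equation*}
[\D^z_X,\pr^z]=0,\qquad [\D^z_X,\D^z_Y]=\D^z_{[X,Y]} .
\end{equation*}
By \eqref{def} and \eqref{pi},
$\alpha\circ\gamma=X\gamma+\pi\bigl(\alpha_-(\la'\gamma)_+\bigr)$. Adding $z$ times
this to \eqref{nabla} we find
\begin{equation}\label{nz}
\nabla^z_\alpha\gamma=\D^z_X\gamma+\pi(\alpha_-u),\qquad u:=(\pr^z\gamma)_+ .
\end{equation}

To iterate \eqref{nz} we need $(\pr^z\nabla^z_\beta\gamma)_+$. Consider
\begin{equation*}
w:=\D^z_Yu+\pr^z(\beta_-u)=\D_Yu+(\beta_-u)'+z\,(\la'\beta)_+u,
\end{equation*}
where the second form comes from \eqref{sharp}. By Lemma~\ref{lem} each of the three
terms on the right lies in $\B_+$. The first form gives
$\pi w=\pr^z\bigl(\D^z_Y\gamma+\pi(\beta_-u)\bigr)=\pr^z\nabla^z_\beta\gamma$. Hence
$w=(\pr^z\nabla^z_\beta\gamma)_+$ by \eqref{rec}. Now \eqref{nz}, the Leibniz rule
and \eqref{minus} yield
\begin{align*}
\nabla^z_\alpha\nabla^z_\beta\gamma
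&=\D^z_X\D^z_Y\gamma+\pi\bigl(\D^z_X(\beta_-u)+\alpha_-w\bigr)\\
&=\D^z_X\D^z_Y\gamma+\pi\bigl((\nabla_\alpha\beta)_-u\bigr)
+\pi\bigl(\beta_-\D^z_Xu+\alpha_-\D^z_Yu+\alpha_-\beta_-\pr^zu\bigr).
\end{align*}
The last term is symmetric in $\alpha,\beta$. So the left-hand side of \eqref{flat}
equals $\D^z_{[X,Y]}\gamma+\pi(\tau_-u)$, which is $\nabla^z_\tau\gamma$ by
\eqref{tau} and \eqref{nz}.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem~5.4]{Sz}}]\label{main}
In the setting of Section~\ref{set}, where $\ell$ is invariant and satisfies
\eqref{RB} and \eqref{comp}, the following is true.
\begin{itemize}
\item[(i)] The Levi-Civita connection of $\eta^*$ is
\begin{equation*}
\nabla_{\alpha^\sharp}\gamma=\D_{\alpha^\sharp}\gamma+\alpha\,\ell(\gamma')
-\ell^*(\alpha)\gamma' .
\end{equation*}
\item[(ii)] The metric $\eta^*$ is flat.
\item[(iii)] The counity, that is the $1$-form $\eps$ with
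$\eps(\alpha^\sharp)=\tr\alpha$, is closed.
\item[(iv)] For the multiplication
$\alpha^\sharp*\beta^\sharp:=(\alpha\circ\beta)^\sharp$, the tensor $\nabla*$ is
symmetric in its three arguments. Equivalently,
\begin{equation}\label{pot}
(\nabla_{\alpha^\sharp}\circ)(\beta,\gamma)=(\nabla_{\beta^\sharp}\circ)(\alpha,\gamma).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{plc}. Since $\B_-$ is orthogonal to $\B_+$, we have
$\Tr(\alpha_-\gamma_-')=0$, so the trace of \eqref{nabla} reads
$\tr\nabla_\alpha\gamma=X(\tr\gamma)$. Thus $\eps$ is parallel, and hence closed,
which proves (iii).

The coefficients of $z^0$, $z^1$ and $z^2$ in \eqref{flat} give, respectively,
\begin{gather*}
\nabla_\alpha\nabla_\beta\gamma-\nabla_\beta\nabla_\alpha\gamma=\nabla_\tau\gamma,\\
\nabla_\alpha(\beta\circ\gamma)-(\nabla_\alpha\beta)\circ\gamma
-\beta\circ\nabla_\alpha\gamma
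=\nabla_\beta(\alpha\circ\gamma)-(\nabla_\beta\alpha)\circ\gamma
-\alpha\circ\nabla_\beta\gamma,\\
\alpha\circ(\beta\circ\gamma)=\beta\circ(\alpha\circ\gamma).
\end{gather*}
The first line is (ii), because $\tau^\sharp=[X,Y]$. The second line is \eqref{pot}.
It gives the symmetry of $\nabla*$ in the first two arguments, and the commutativity
of $\circ$ gives the symmetry in the last two. This proves (iv).
\end{proof}

\begin{remark}
The third line above says that $\circ$ is associative. Its trace is the invariance
$\eta^*(\alpha\circ\beta,\gamma)=\eta^*(\alpha,\beta\circ\gamma)$, which shows that
$T_\la^\perp=\ker\sharp$ is an ideal for $\circ$ (the same step occurs in
\cite[Lemma~2.6]{MWZ}). So $*$ is always well defined, and the ideal property, which
is a hypothesis in \cite{Sz}, need not be assumed.
\end{remark}

\begin{remark}
Part (iii), here as in \cite{Sz}, presupposes that $\eps(\alpha^\sharp)=\tr\alpha$
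defines a $1$-form, that is, that $\tr$ vanishes on $T_\la^\perp$. If this fails but
$\circ$ has a unit $\eps$ in the cotangent bundle, then that unit is still closed, by
a standard argument (cf.\ \cite[Theorem~2.15]{Her}). Indeed, \eqref{pot} with
$\gamma=\eps$ gives $\beta\circ\nabla_\alpha\eps=\alpha\circ\nabla_\beta\eps$ as
$1$-forms. Applying $\eta^*(\eps,\cdot)$ we obtain
$\dual{\nabla_\alpha\eps,Y}=\dual{\nabla_\beta\eps,X}$, that is $d\eps=0$.
\end{remark}

\begin{remark}
The proof allows any weight $\kappa$, including $\kappa=0$, and any dimension of
$\A_M$. It does not require $\ell^*=-\ell$, the invertibility of $\la'$,
semisimplicity, or the existence of flat coordinates.
\end{remark}

\end{document}
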